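\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{MT}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gc}{\gamma}
\newcommand{\gd}{\delta}
\newcommand{\gre}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\gs}{\sigma}
\newcommand{\gt}{\tau}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gen}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}

\begin{document}
\title[Simple axial algebras need not be connected]
{Simple axial algebras of Monster type need not be connected}
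\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{axis, axial algebra, Monster type, Majorana algebra,
non-annihilating graph, Norton inequality}
\subjclass[2020]{Primary: 17A60, 17D99; Secondary: 17A36, 20B25}

\begin{abstract}
Khasraw, McInroy and Shpectorov conjectured that an axial algebra of Monster
type splits as a sum along the connected components of its non-annihilating
graph. We disprove this for every Monster type, over every field of
characteristic not $2,$ by constructing finite-dimensional simple algebras with
any number of components. For Majorana algebras we prove the conjecture. The
difference is Norton's inequality: some of our examples satisfy all the other
Majorana axioms, so the inequality is independent of them.
\end{abstract}

\maketitle

\section{Introduction}
The Griess algebra, whose automorphism group is the Monster, is generated by
idempotents with eigenvalues $1,0,\frac14,\frac1{32},$ and their eigenspaces
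multiply according to a short list of rules. It also carries a positive definite
invariant form satisfying an inequality due to Norton (see \cite{C}).
Ivanov \cite{I} took these properties as the axioms of {\it Majorana algebras.}

The {\it axial algebras} of Hall, Rehren and Shpectorov \cite{HRS1,HRS2} retain
only the idempotents and the rules. Besides the Majorana algebras they include
the {\it Matsuo algebras} of $3$-transposition groups and many Jordan algebras.
Their structure theory was founded in \cite{KMS} and continued in \cite{MSZ}.
A survey is given in \cite{MS}, and a recent list of problems in \cite{GS}.

This paper concerns the conjecture left open in \cite{KMS}: if two sets of axes
annihilate each other, then so do the subalgebras that they generate.

In what follows $F$ is a field of characteristic not $2,$ and $\ga,\gb$ are
distinct elements of $F\setminus\{0,1\}.$ Algebras are commutative, but need not
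be associative or have an identity. For an algebra $A$ we use the following
notation.
\begin{enumerate}
\item[(i)]
$L_a$ is multiplication by $a\in A,$ and $A_\gl(a),$ or just $A_\gl,$ is the
$\gl$-eigenspace of $L_a.$
\item[(ii)]
For $S\subseteq A,$ the subalgebra generated by $S$ is $\gen S,$ and
$\Ann(S)=\{x\in A: xS=0\}.$
\end{enumerate}

\begin{Def}\label{maind}$ $
\begin{enumerate}
\item
An idempotent $a\ne0$ is a {\it primitive axis of type $(\ga,\gb)$} if
\[
A=\overbrace{Fa\oplus A_0\oplus A_\ga}^{\text{even part}}\oplus
\overbrace{A_\gb}^{\text{odd part}},
\]
this is a $\zz_2$-grading of $A,$ and
\begin{equation}\label{fusion}
A_0A_0\subseteq A_0,\qquad A_0A_\ga\subseteq A_\ga,\qquad
A_\ga A_\ga\subseteq Fa+A_0.
\end{equation}
We write $\varphi_a(x)a$ for the component of $x\in A$ in $Fa.$

\item
$(A,X)$ is an {\it axial algebra of Monster type $(\ga,\gb)$} if $X$ is a set of
primitive axes of type $(\ga,\gb)$ and $A=\gen X.$

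\item
A {\it Frobenius form} is a symmetric bilinear form with $(xy,w)=(x,yw)$ for all
$x,y,w\in A.$ Its radical $A^\perp$ is an ideal.

\item
A {\it Majorana algebra} is a real axial algebra $(A,X)$ of Monster type
$(\frac14,\frac1{32})$ with a positive definite Frobenius form, such that
$(a,a)=1$ for $a\in X,$ and {\it Norton's inequality} holds:
\[
(x^2,y^2)\ge(xy,xy)\qquad\text{for all }x,y\in A.
\]

\item
For a set $X$ of idempotents, the {\it non-annihilating graph} $\Delta(X)$ has
vertex set $X,$ with distinct $a,b$ adjacent when $ab\ne0.$
\end{enumerate}
\end{Def}

A {\it sum decomposition} expresses $A$ as a sum of subalgebras which annihilate
one another, and which are therefore ideals. Khasraw, McInroy and Shpectorov
\cite{KMS} conjectured that the finest sum decomposition is given by the
connected components $X_s$ of $\Delta(X).$ This amounts to
\begin{equation}\label{conj}
\gen{X_s}\gen{X_{s'}}=0\qquad\text{for }s\ne s'.
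\end{equation}
The conjecture is made in \cite{KMS} for the type $(\frac14,\frac1{32}),$ and in
general in \cite[Conjecture 3.16]{MS}. It holds for algebras of Jordan type
\cite[Theorem A]{HSS}. The best result for Monster type is that of \cite{KMS}:
\eqref{conj} holds if all but at most one of the $\gen{X_s}$ are {\it slender,}
that is, spanned by the products $a_1(a_2(\cdots(a_{k-1}a_k)\cdots))$ of elements
of $X_s.$ The problem is posed again in \cite[\S9]{MSZ} and \cite[\S3.2]{GS}.
Both papers single out the question of whether a simple Majorana algebra has a
connected graph. We settle the conjecture and this question, and the answers
are opposite.

\begin{MT}$ $
\begin{enumerate}
\item
A Majorana algebra $(A,X)$ is the orthogonal direct sum of the subalgebras
generated by the components of $\Delta(X),$ and these are simple ideals. In
particular, $A$ is simple if and only if $\Delta(X)$ is connected.

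\item
For all $F,\ga,\gb$ and every $n\ge1,$ there is a finite-dimensional simple axial
algebra $(A,X)$ of Monster type $(\ga,\gb)$ over $F$ such that $\Delta(X)$ has
exactly $n$ components. It has a nondegenerate Frobenius form with $(a,a)=1$
for $a\in X.$

\item
If $F=\rr$ and $(\ga,\gb)=(\frac14,\frac1{32}),$ then the algebra in {\rm(2)} can
be chosen of dimension $37n+1,$ with a positive definite form which violates
Norton's inequality. One can also arrange that the $n$ components lie in
distinct components of the graph on all the primitive axes of this type in $A.$
\end{enumerate}
\end{MT}

Part (3) also solves a problem recorded by Whybrow \cite[\S6]{W}, namely whether
a positive definite Frobenius form on an algebra of Monster type
$(\frac14,\frac1{32})$ must satisfy Norton's inequality. In
Proposition~\ref{blocks} the same construction gives negative answers, for every
Monster type, to the other three questions of \cite[\S9]{MSZ}. One of them asks
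whether the axial and Jacobson radicals coincide. It was answered by
Peng \cite{P}, with an algebra which is not of Monster type.

We shall need the following standard notion.

\begin{Def}[Miyamoto involution]
For a primitive axis $a$ of type $(\ga,\gb),$ the automorphism $\gt_a$ which
fixes the even part and negates the odd part is the {\it Miyamoto involution}
of $a.$
\end{Def}

Our construction has some resemblance to the method of Rowen and Segev \cite{RoSe}. They
split each product into homogeneous components under the Miyamoto involutions,
and match components. In their setting the resulting equations force the
unwanted components to vanish, and the conclusion passes to the whole algebra
because it is spanned by axes. We look instead for components which the
gradings leave undetermined. If $m$ is odd for {\it every} axis in a connected
set, then the coefficient of $m$ in a product $xy$ is restricted only by the
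gradings and by the given maps $L_a.$ A nonzero choice of this coefficient
produces $m$ from the axes, although the maps $L_a$ never do. In turn, $m^2$ may
involve an element killed by all the axes, and different components of the graph
can share that element.

The following facts are from \cite[\S4]{KMS}.

\begin{lemma}\label{ideal}
Let $(A,X)$ be an axial algebra of Monster type, $I$ an ideal, and $a$ a
primitive axis.
\begin{enumerate}
\item
If $\varphi_a(I)\ne0,$ then $a\in I.$
\item
For any Frobenius form, $(a,x)=\varphi_a(x)(a,a).$ If $I\cap X=\emptyset,$ then
$I\subseteq A^\perp.$
\end{enumerate}
\end{lemma}
\begin{proof}
The projection onto $Fa$ is a polynomial in $L_a,$ which gives (1). The
eigenspaces of the self-adjoint map $L_a$ are orthogonal, which gives the formula
in (2). If $I\cap X=\emptyset,$ then by (1) the ideal $I^\perp$ contains $X,$ so
$I^\perp=A.$
\end{proof}

\section{Algebras satisfying Norton's inequality}
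In this section $A$ is a real algebra, of any dimension, with a positive definite
Frobenius form satisfying Norton's inequality.

Castillo-Ramirez \cite{CR} proved that $A_0(e)$ is a subalgebra for every
idempotent $e,$ using a semidefinite form supplied by the inequality. For the
Griess algebra this goes back to Meyer and Neutsch \cite{MN}. What we need is the
corresponding statement with an arbitrary subalgebra in place of $\rr e.$

\begin{lemma}\label{ann}
If $B$ is a subalgebra of $A,$ then so is $\Ann(B).$
\end{lemma}
\begin{proof}
Let $x\in\Ann(B).$ By Norton's inequality the symmetric bilinear form
\[
\nu(y,w):=(x^2,yw)-(xy,xw)
\]
is positive semidefinite on $A.$ Let $y\in B.$ Then $xy=0$ and $xy^2=0,$ so
$\nu(y,y)=(x,xy^2)=0.$ By the Cauchy--Schwarz inequality,
\[
0=\nu(y,w)=(x^2y,w)\qquad\text{for all }w\in A.
\]
Hence $x^2y=0.$ Thus the subspace $\Ann(B)$ is closed under squaring, and so,
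by polarization, under products.
\end{proof}

\begin{thm}\label{norton}
Suppose that $A$ is generated by a set $X$ of nonzero idempotents. Let $X_s$ be
the components of $\Delta(X),$ and put $B_s:=\gen{X_s}.$
\begin{enumerate}
\item
The $B_s$ are ideals, and $A$ is their orthogonal direct sum.
\item
If $X$ consists of primitive axes, then each $B_s$ is simple.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $s\ne s'.$ For $a\in X_s,$ the subalgebra $\Ann(\rr a)$ contains
$X_{s'},$ so $aB_{s'}=0.$ Thus $X_s\subseteq\Ann(B_{s'}),$ and a second
application of Lemma \ref{ann} gives $B_sB_{s'}=0.$ Hence $\sum_sB_s$ is a
subalgebra containing $X.$ It therefore equals $A,$ and each $B_s$ is an ideal.

Since $B_s$ is generated by idempotents, it is spanned by the products $xy$ with
$x,y\in B_s.$ For $w\in B_{s'}$ we have $(xy,w)=(x,yw)=0.$ So the sum is
orthogonal, and it is direct because the form is definite.
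\medskip

\noindent
(2) By Lemma \ref{ideal}(2), a nonzero ideal $I$ of $B_s$ contains some
$a\in X_s.$ If $b$ is adjacent to $a,$ then
$(a,b)=(a^2,b^2)\ge(ab,ab)>0,$ so $b\in I$ by Lemma \ref{ideal}. As $X_s$ is
connected, $I=B_s.$
\end{proof}

\section{Algebras with a disconnected graph}
In this section $F,\ga,\gb$ are arbitrary. Put
\[
\gc:=\gb/\ga,\qquad
r:=\begin{cases}4&\text{if }\ga\ne\frac12,\\ 8&\text{if }\ga=\frac12.\end{cases}
\]
Then $\gc\ne1$ and $r\ga\ne2$ in $F.$ Let $E$ be an elementary abelian $2$-group
of order $2r,$ written additively, let $H$ be a subgroup of index $2,$ and let
$K:=E\setminus H.$ For $U\in\{E,H\}$ put
\[
G(U):=\{(g_1,g_2,g_3)\in U^3: g_1+g_2+g_3=0\}\rtimes S_3.
\]

Let $J$ be the space with basis $\{a_g: g\in E\}\cup\{c_k:k\in K\}.$ Call the
triples $\{a_g,a_{g+k},c_k\}$ {\it lines.} We make each basis element idempotent,
set $xy=\frac\ga2(x+y-w)$ whenever $\{x,y,w\}$ is a line, and let all other
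products of basis elements be $0.$

This is the Matsuo algebra of the $3$-transposition group $G(H).$ Indeed, for
$\{i,j,l\}=\{1,2,3\}$ and $h\in H,$ let $d_i(h)$ be the product of $(j\,l)$ with
the triple having $0$ in place $i$ and $h$ in the other two places. These are the
conjugates of the transpositions of $S_3.$ Those with the same $i$ commute, and
$d_1(h),d_2(h'),d_3(h+h')$ are the involutions of a conjugate of $S_3.$ Now fix
$k\in K,$ and identify $d_1(h),d_2(h),d_3(h)$ with $a_h,a_{k+h},c_{k+h}.$

Let $\hat J:=J\oplus F\one$ be obtained by adjoining an identity. Let
$\gre\colon\hat J\to F$ be the linear map with $\gre(a_g)=\gre(c_k)=1$ and
$\gre(\one)=0.$ We use the following basic properties of Matsuo algebras.

\begin{prop}[\cite{HRS2}; see also {\cite[\S2.1]{GS}}]\label{matsuo}$ $
\begin{enumerate}
\item
With respect to $a_0$ we have $J=Fa_0\oplus J_0\oplus J_\ga,$ and the rules
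\eqref{fusion} hold. The space $J_\ga$ is spanned by the elements $a_k-c_k,$
$k\in K.$
\item
$\gre((xy)w)=\gre(x(yw))$ for all $x,y,w\in J.$
\end{enumerate}
\end{prop}

Part (2) extends at once to $\hat J.$ By part (1), the space
\[
N:=\{x\in\hat J: a_0x=0\}=J_0\oplus F(\one-a_0)
\]
satisfies
\begin{equation}\label{N}
\hat J=Fa_0\oplus N\oplus J_\ga,\qquad NN\subseteq N,\qquad
NJ_\ga\subseteq J_\ga.
\end{equation}

\begin{Def}\label{Q}
Let $Q:=J^{(1)}\oplus J^{(2)}\oplus J^{(3)}$ as a vector space. Each {\it layer}
$J^{(i)}$ is a subalgebra, isomorphic to $J$ by $x\mapsto x^{(i)}.$ For
$\{i,j,l\}=\{1,2,3\},$ different layers multiply by
\begin{equation}\label{mult}
\begin{aligned}
a_g^{(i)}a_h^{(j)}&=\tfrac\gb2\big(a_g^{(i)}+a_h^{(j)}-a_{g+h}^{(l)}\big),\\
a_g^{(i)}c_k^{(j)}&=\tfrac\gb2\big(a_g^{(i)}-a_{g+k}^{(i)}
   +c_k^{(i)}+c_k^{(j)}-c_k^{(l)}\big),\\
c_k^{(i)}c_{k'}^{(j)}&=\gc\,\gd_{k,k'}\big(c_k^{(i)}+c_k^{(j)}-c_k^{(l)}\big),
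\end{aligned}
\end{equation}
where $\gd$ is the Kronecker symbol. Put $Y:=\{a_g^{(i)}: g\in E,\ 1\le i\le3\}.$
\end{Def}

Thus $\dim Q=9r.$ The model for $Q$ is the known $9$-dimensional algebra of type
$(\frac14,\frac1{32})$ with group $S_4$ and shape $3C2A,$ mentioned in
\cite[\S3.3]{KMS}.

Let $G:=G(E)$ act on $Q$ as follows. The group $S_3$ permutes the layers, while
$(g_1,g_2,g_3)$ sends $a_g^{(i)}$ to $a_{g+g_i}^{(i)}$ and fixes every
$c_k^{(i)}.$ By \eqref{mult} this is an action by automorphisms, and it is
transitive on $Y.$ Let $\sgn\colon G\to\{\pm1\}$ be the sign of the image in
$S_3.$ We denote
\[
a:=a_0^{(1)},\qquad \gt:=(2\,3),\qquad \bar y:=y^{(2)}+y^{(3)}\quad(y\in J).
\]
The fixed subalgebra of $\gt$ is $Q^+=J^{(1)}\oplus\{\bar y:y\in J\},$ and
its $(-1)$-eigenspace is $Q^-=\{y^{(2)}-y^{(3)}:y\in J\}.$

Our first task is to compute in $Q^+.$

\begin{lemma}\label{comp}
For $g,h\in E,$ $k,k'\in K$ and $x\in J,$
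\begin{enumerate}
\item
$a_g^{(1)}\bar a_h=\gb a_g^{(1)}+\frac\gb2(\bar a_h-\bar a_{g+h}).$
\item
$c_k^{(1)}\bar a_h=\gb c_k^{(1)}+\frac\gb2(\bar a_h-\bar a_{k+h}).$
\item
$x^{(1)}\bar c_k=2\gc\,(xc_k)^{(1)}.$
\item
$\bar a_g\bar a_h=\overline{a_ga_h}+\frac\gb2(\bar a_g+\bar a_h)
-\gb a_{g+h}^{(1)}.$
\item
$\bar a_g\bar c_k=\overline{a_gc_k}+\frac\gb2(\bar a_g-\bar a_{g+k})
+\gb(\bar c_k-c_k^{(1)}).$
\item
$\bar c_k\bar c_{k'}=\gd_{k,k'}\big((1+2\gc)\bar c_k-2\gc c_k^{(1)}\big).$
\end{enumerate}
\end{lemma}
\begin{proof}
We have $x^{(1)}\bar y=(1+\gt)(x^{(1)}y^{(2)})$ and
$\bar x\bar y=\overline{xy}+(1+\gt)(x^{(2)}y^{(3)}).$ Substitute \eqref{mult}.
For (3), use also $\gb(a_g-a_{g+k}+c_k)=2\gc\,a_gc_k.$
\end{proof}

Define a linear map $\pi\colon Q^+\to\hat J$ by
\[
\pi(x^{(1)})=x,\qquad \pi(\bar a_g)=\gb\one,\qquad \pi(\bar c_k)=2\gc c_k.
\]

\begin{lemma}\label{pi}
Let $x\in J$ and $w,w'\in Q^+.$ Then
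\begin{enumerate}
\item
$\pi(x^{(1)}w)=x\pi(w).$
\item
If $x\in Fa_0+J_\ga,$ then $x^{(1)}w=(x\pi(w))^{(1)}.$
\item
$\pi(ww')-\pi(w)\pi(w')\in N.$
\end{enumerate}
\end{lemma}
\begin{proof}
(1\&2) If $w\in J^{(1)}$ or $w=\bar c_k,$ then $x^{(1)}w=(x\pi(w))^{(1)}$ for
all $x,$ by Lemma \ref{comp}(3). Let $w=\bar a_h.$ By Lemma \ref{comp}(1),(2),
the difference $x^{(1)}w-(x\pi(w))^{(1)}$ is
$\frac\gb2(\bar a_h-\bar a_{g+h})$ for $x=a_g,$ and
$\frac\gb2(\bar a_h-\bar a_{k+h})$ for $x=c_k.$ So it always lies in $\ker\pi,$
and it vanishes for $x=a_0$ and for $x=a_k-c_k.$
\medskip

\noindent
(3) By (1), we need only consider the products in Lemma \ref{comp}(4)--(6).
Since $\pi(\overline{a_gc_k})=\gb c_k,$ the last two give
\begin{align*}
\pi(\bar a_g\bar c_k)&=\gb c_k+\gb(2\gc-1)c_k=\pi(\bar a_g)\pi(\bar c_k),\\
\pi(\bar c_k\bar c_{k'})&=4\gc^2\gd_{k,k'}c_k=\pi(\bar c_k)\pi(\bar c_{k'}).
\end{align*}
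By Lemma \ref{comp}(4), the element
$\pi(\bar a_g\bar a_h)-\pi(\bar a_g)\pi(\bar a_h)$ equals
\[
\pi(\overline{a_ga_h})-\gb a_{g+h}=
\begin{cases}
\gb(\one-a_0)&\text{if }g=h,\\
\gb(\ga\one-c_k-a_k)&\text{if }g+h=k\in K,\\
-\gb a_{g+h}&\text{if }0\ne g+h\in H.
\end{cases}
\]
Each of these is annihilated by $a_0;$ in the second case because
$a_0(a_k+c_k)=\ga a_0.$
\end{proof}

\begin{prop}\label{Qaxial}
$(Q,Y)$ is an axial algebra of Monster type $(\ga,\gb),$ and $\gt_a=\gt.$
\end{prop}
\begin{proof}
Since $c_k=a_0+a_k-\frac2\ga a_0a_k,$ the set $Y$ generates $Q.$ By transitivity
it remains to consider $a.$ By \eqref{mult}, $L_a$ acts on $Q^-$ as $\gb.$
Put $W:=\pi^{-1}(N).$ Then \eqref{N} gives
\[
Q^+=Fa\oplus W\oplus J_\ga^{(1)},
\]
and $aW=0$ by Lemma \ref{pi}(2). Hence $Fa,$ $W,$ $J_\ga^{(1)}$ and $Q^-$ are the
eigenspaces of $L_a$ for $1,0,\ga$ and $\gb.$ The automorphism $\gt$ provides the
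grading. By \eqref{N}, Lemma \ref{pi}(3) gives $WW\subseteq W,$ and
Lemma \ref{pi}(2) gives $WJ_\ga^{(1)}\subseteq J_\ga^{(1)}.$ The last rule in
\eqref{fusion} follows from Proposition \ref{matsuo}(1).
\end{proof}

Define $\gre$ on $Q$ by $\gre(x^{(i)})=\gre(x),$ and put $(x,y):=\gre(xy),$ on
$J$ and on $Q.$ This form on $Q$ is $G$-invariant. Basis elements have norm $1.$
Two distinct basis elements of one layer have inner product $\frac\ga2$ if they
lie on a line, and $0$ otherwise. For $i\ne j,$
\begin{equation}\label{gram}
\big(a_g^{(i)},a_h^{(j)}\big)=\big(a_g^{(i)},c_k^{(j)}\big)=\tfrac\gb2,\qquad
\big(c_k^{(i)},c_{k'}^{(j)}\big)=\gc\,\gd_{k,k'}.
\end{equation}

\begin{lemma}\label{form}$ $
\begin{enumerate}
\item
$(\ ,\ )$ is a Frobenius form on $Q.$
\item
If $F=\rr$ and $(\ga,\gb)=(\frac14,\frac1{32}),$ then it is positive definite.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We must show that $(xy,w)$ is symmetric in the three basis elements
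$x,y,w.$ If they lie in one layer, this is Proposition \ref{matsuo}(2).

Suppose that they occupy two layers. Applying $S_3,$ we may write them as
$x^{(1)},y^{(1)},w^{(2)}$ with $x,y,w\in J.$ By Lemma \ref{comp}(1)--(3),
$(x^{(1)},q)=\gre(x\pi(q))$ for all $q\in Q^+.$ Invariance under $\gt$ and
Lemma \ref{pi}(1) now give
\begin{align*}
2\big(x^{(1)}y^{(1)},w^{(2)}\big)&=\big((xy)^{(1)},\bar w\big)
  =\gre\big((xy)\pi(\bar w)\big),\\
2\big(x^{(1)},y^{(1)}w^{(2)}\big)&=\big(x^{(1)},y^{(1)}\bar w\big)
  =\gre\big(x(y\pi(\bar w))\big).
\end{align*}
These agree by Proposition \ref{matsuo}(2), and the same holds with $x$ and $y$
interchanged.

For three layers $i,j,l,$ equations \eqref{mult} and \eqref{gram} give
\begin{align*}
\big(a_g^{(i)}a_h^{(j)},a_{h'}^{(l)}\big)
 &=\tfrac\gb2\big(\gb-(a_{g+h+h'},a_0)\big),\\
\big(a_g^{(i)}a_h^{(j)},c_k^{(l)}\big)
 &=\tfrac\gb2\big(\gb-\tfrac\ga2\big)=\big(a_g^{(i)}c_k^{(l)},a_h^{(j)}\big),\\
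\big(a_g^{(i)}c_k^{(j)},c_{k'}^{(l)}\big)
 &=\tfrac\gb2(2\gc-1)\gd_{k,k'}=\gc\big(\gb-\tfrac\ga2\big)\gd_{k,k'}
  =\big(c_k^{(j)}c_{k'}^{(l)},a_g^{(i)}\big),\\
\big(c_k^{(i)}c_{k'}^{(j)},c_{k''}^{(l)}\big)
 &=\gc(2\gc-1)\gd_{k,k'}\gd_{k,k''}.
\end{align*}
The required symmetry holds in each case.
\medskip

\noindent
(2) Here $r=4$ and $\gc=\frac18.$ Let
$x=\sum\gl_{i,g}a_g^{(i)}+\sum\mu_{i,k}c_k^{(i)},$ and put
$\Lambda:=\sum\gl_{i,g}^2$ and $M:=\sum\mu_{i,k}^2.$ Divide the basis of each
layer into three classes of size $4$: the two {\it $a$-classes,} indexed by $H$
and by $K,$ and the {\it $c$-class.} Let $\xi_C$ be the sum of the coefficients
of $x$ over a class $C.$ Then
\[
(x,x)=\Lambda+\tfrac78M+\tfrac18\sum_k\Big(\sum_i\mu_{i,k}\Big)^2
+\tfrac14{\sum}'\xi_C\xi_{C'}+\tfrac1{32}{\sum}''\xi_C\xi_{C'}.
\]
Here $\sum'$ runs over the unordered pairs of distinct classes in the same layer,
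and $\sum''$ over the unordered pairs in different layers which are not both
$c$-classes.

Let $S_a$ and $S_c$ be the sums of $\xi_C^2$ over the $a$-classes and over the
$c$-classes. Expanding the square of the sum of the three $\xi_C$ in each layer
shows that $\sum'\ge-\frac12(S_a+S_c).$ In $\sum''$ each $a$-class occurs six
times and each $c$-class four times, so $\sum''\ge-3S_a-2S_c.$ Finally,
$S_a\le4\Lambda$ and $S_c\le4M.$ Hence
\[
(x,x)\ge\Lambda+\tfrac78M-\tfrac7{32}S_a-\tfrac6{32}S_c
\ge\tfrac18(\Lambda+M).\qedhere
\]
\end{proof}

The algebra $Q$ was chosen for the sake of the next lemma.

\begin{lemma}\label{D}
There are a linear map $D\colon Q\to Q$ and an element $p\in Q$ such that
\begin{enumerate}
\item
$(Dx,y)=(x,Dy)$ for all $x,y\in Q,$ and $Db=0$ for all $b\in Y.$
\item
$D\theta=\sgn(\theta)\,\theta D$ for all $\theta\in G.$
\item
$(Dx,y)\ne0$ for some $x,y\in Q.$
\item
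$p$ is fixed by $G,$ and $(p,b)=\gb$ for all $b\in Y.$
\end{enumerate}
\end{lemma}
\begin{proof}
Choose distinct $k_1,k_2,k_3,k_4\in K.$ Put $u:=c_{k_1}-c_{k_2},$
$v:=c_{k_3}-c_{k_4},$ and
\[
Dx:=\sum_{\gs\in S_3}\sgn(\gs)
\Big(\big(x,u^{(\gs1)}\big)v^{(\gs2)}+\big(x,v^{(\gs2)}\big)u^{(\gs1)}\Big).
\]
The map $D$ is visibly self-adjoint, and the $u^{(i)}$ and $v^{(i)}$ are
orthogonal to $Y.$ This gives (1). The group $G$ preserves the form, and permutes
the $u^{(i)}$ and the $v^{(i)}$ through $S_3.$ This gives (2). Since
$(u^{(i)},v^{(j)})=0$ for all $i,j,$
\begin{align*}
\big(Du^{(1)},v^{(2)}\big)
&=\sum_{\gs\in S_3}\sgn(\gs)\big(u^{(1)},u^{(\gs1)}\big)
   \big(v^{(2)},v^{(\gs2)}\big)\\
&=\det\begin{pmatrix}2&2\gc&2\gc\\2\gc&2&2\gc\\1&1&1\end{pmatrix}
=4(1-\gc)^2\ne0,
\end{align*}
which is (3). For $b\in Y$ we have
\[
\Big(\sum_{i,g}a_g^{(i)},b\Big)=1+\tfrac{r\ga}2+2r\gb,\qquad
\Big(\sum_{i,k}c_k^{(i)},b\Big)=\tfrac{r\ga}2+r\gb.
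\]
So (4) holds for
\[
p:=\frac{2\gb}{2-r\ga}\Big(\sum_{i,g}a_g^{(i)}-2\sum_{i,k}c_k^{(i)}\Big).\qedhere
\]
\end{proof}

\subsection{\bf Copies of $Q$ can be glued along any algebra}$ $
\medskip

\noindent
Let $Z$ be an algebra, let $z_1,\dots,z_n\in Z,$ and let $f_1,\dots,f_n$ be
linear functionals on $Z.$ For $1\le s\le n$ take a copy $Q_s$ of the space $Q.$
Write $x_s$ for the copy of $x\in Q,$ and $X_s$ for the copy of $Y.$

\begin{Def}\label{glue}
Put $V_s:=Q_s\oplus Fm_s,$ where $m_s$ is a new basis element, and
\[
A:=Z\oplus V_1\oplus\dots\oplus V_n,\qquad X:=X_1\cup\dots\cup X_n.
\]
Extend the product of $Z$ to $A$ by $ZQ_s=0,$ by $V_sV_{s'}=0$ for $s\ne s',$ and
by
\begin{equation}\label{gl}
\begin{aligned}
x_sy_s&=(xy)_s+(Dx,y)m_s,&\qquad m_s^2&=p_s+z_s,\\
x_sm_s&=(Dx)_s+(p,x)m_s,& zm_s&=f_s(z)m_s,
\end{aligned}
\end{equation}
for $x,y\in Q$ and $z\in Z.$
\end{Def}

\begin{prop}\label{A}$ $
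\begin{enumerate}
\item
Every element of $X$ is a primitive axis of type $(\ga,\gb)$ in $A.$
\item
The components of $\Delta(X)$ are $X_1,\dots,X_n.$
\item
$\gen{X_s}=V_s\oplus\gen{z_s}.$ So if $z_1,\dots,z_n$ generate $Z,$ then $(A,X)$
is an axial algebra of Monster type $(\ga,\gb).$
\item
An ideal of $A$ which meets $X_s\cup\{m_s\}$ contains $\gen{X_s}.$
\item
Suppose that $Z$ has a Frobenius form with $f_s(z)=(z_s,z)$ for all $s$ and $z.$
Then the orthogonal sum of the forms on $Z,$ on the $Q_s,$ and on the $Fm_s,$
where $(m_s,m_s)=1,$ is a Frobenius form on $A.$
\end{enumerate}
\end{prop}
\begin{proof}
(1) Fix $s.$ The space $C:=Z\oplus\bigoplus_{s'\ne s}V_{s'}$ is a subalgebra, and
$CQ_s=0.$ Let $\theta\in G$ act on $Q_s$ as on $Q,$ multiply $m_s$ by
$\sgn(\theta),$ and fix $C$ pointwise. By Lemma \ref{D}(2),(4), this map respects
all the products in Definition \ref{glue}. So $G$ acts on $A$ by automorphisms,
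and it suffices to consider the copy $b\in X_s$ of $a.$

Since $Da=0$ and $(p,a)=\gb,$ we have $bx_s=(ax)_s$ and $bm_s=\gb m_s.$ Also
$bC=0.$ Hence $L_b$ is semisimple, $A_1(b)=Fb,$ and
\[
A_0(b)=Q_0(a)_s\oplus C,\qquad A_\ga(b)=Q_\ga(a)_s,\qquad
A_\gb(b)=Q^-_s\oplus Fm_s.
\]
The even and odd parts are the two eigenspaces of the automorphism $\gt,$ so they
form a grading. For $x,y\in Q^+$ we have
\[
(Dx,y)=(D\gt x,\gt y)=-(Dx,y),
\]
so $(Dx,y)=0.$ Thus the even part is the direct product of the algebras $Q^+$ and
$C,$ and \eqref{fusion} follows from Proposition \ref{Qaxial}.
\medskip

\noindent
(2) We have $X_sX_{s'}=0$ for $s\ne s',$ and by \eqref{mult} any two elements of
$X_s$ from different layers are adjacent.
\medskip

\noindent
(3) The space $Q$ is spanned by $Y$ and the products of two elements of $Y.$ As
$D$ vanishes on $Y,$ it follows that $Q_s\subseteq\gen{X_s}.$ By \eqref{gl} and
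Lemma \ref{D}(3), $\gen{X_s}$ then contains $m_s,$ and hence $z_s=m_s^2-p_s.$
Conversely, $V_s\oplus\gen{z_s}$ is a subalgebra containing $X_s.$
\medskip

\noindent
(4) Let $y\in Y$ and $b=y_s.$ By the proof of (1) and Lemma \ref{ideal}(2)
for $Q,$ we have $\varphi_b(x_s)=(y,x)$ and $\varphi_b(Z)=0.$ Hence
$\varphi_b(m_s^2)=\gb,$ and $\varphi_b(b')=\frac\gb2$ for every $b'\in X_s$ in a
different layer from $b.$ As in Lemma \ref{ideal}(1), an ideal on which
$\varphi_b$ is nonzero contains $b.$ So our ideal contains $X_s.$
\medskip

\noindent
(5) Consider the inner product of one element with the product of two others,
each taken from one of the summands $Q_s,$ $Fm_s,$ $Z.$ It vanishes unless the
three elements are, in some order,
\[
x_s,y_s,w_s;\qquad x_s,y_s,m_s;\qquad x_s,m_s,m_s;\qquad z,m_s,m_s;\qquad
z,z',z''.
\]
In these cases its value is, whatever the order,
$(xy,w),$ $(Dx,y),$ $(p,x),$ $(z_s,z)$ and $(zz',z''),$ respectively.
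\end{proof}

\begin{remark}
The space $Q_s$ contains $X_s$ and is invariant under $L_b$ for $b\in X_s,$ but
it does not contain $m_s.$ So none of the algebras $\gen{X_s}$ is slender, and
for $n\ge2$ the theorem of \cite{KMS} does not apply.
\end{remark}

As in \cite{MSZ}, the {\it block} $I_b$ of an axis $b\in X$ is the ideal that it
generates, the {\it Jacobson radical} is the intersection of the maximal ideals,
and the {\it axial radical} is the largest ideal disjoint from $X.$ It is asked
in \cite[\S9]{MSZ} whether the two radicals coincide, whether one block can
properly contain another, and whether a block can be a sum of its own proper
ideals.

\begin{prop}\label{blocks}
For all $F,\ga,\gb$ there are finite-dimensional axial algebras of Monster type
$(\ga,\gb)$ in which, respectively,
\begin{enumerate}
\item
one block properly contains another, and the Jacobson radical differs from the
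axial radical;
\item
some block is the direct sum of two of its proper ideals.
\end{enumerate}
\end{prop}
\begin{proof}
We use Definition \ref{glue} with $n=2,$ and fix $b\in X_1.$
\medskip

\noindent
(1) Take $Z=Fz_1$ of dimension $1,$ with $z_1^2=0.$ Let $z_2=0,$ $f_1=0$ and
$f_2(z_1)=1.$ Then $V_2=\gen{X_2}$ is an ideal, so by Proposition \ref{A}(4) it
is the block of each axis in $X_2.$ The block $I_b$ contains $z_1,$ hence
$z_1m_2=m_2,$ so $I_b=A.$ By Lemma \ref{ideal}(1), every proper ideal therefore
lies in $\ker\varphi_b.$ If $I$ is a maximal ideal, then
$I+V_2\subseteq\ker\varphi_b,$ so $V_2\subseteq I.$ Thus the Jacobson radical
contains $X_2.$
\medskip

\noindent
(2) Let $Z$ have basis $z_1,z_2,w,$ with $z_1z_2=w$ and all other products of
basis elements $0.$ Let $f_1=f_2=0.$ Then $I_b=\gen{X_1}\oplus Fw,$ and both
summands are ideals of $I_b,$ since $wA=0.$
\end{proof}

\subsection{\bf The glued algebra can be made simple}$ $
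\medskip

\noindent
For $t\in F,$ let $A(t)$ be the algebra of Definition \ref{glue} with
\[
Z=F\omega,\qquad \omega^2=\omega,\qquad (\omega,\omega)=1,\qquad
z_s=t\omega,\qquad f_s(\omega)=t\quad(1\le s\le n).
\]
It has dimension $(9r+1)n+1.$ We give it the Frobenius form of
Proposition \ref{A}(5). Neither the underlying space nor the form depends on $t.$

\begin{thm}\label{simple}
Let $t\ne0.$ Then $A(t)/A(t)^\perp,$ together with the image of $X,$ is a simple
axial algebra of Monster type $(\ga,\gb)$ whose non-annihilating graph has
exactly $n$ components.
\end{thm}
\begin{proof}
Write $A=A(t).$ By Proposition \ref{A}(3), $X$ generates $A.$ Let $I$ be an ideal
not contained in $A^\perp.$ By Lemma \ref{ideal}(2), $I$ meets some $X_s,$ so
$\omega\in I$ by Proposition \ref{A}(3),(4). Then
$m_{s'}=t^{-1}\omega m_{s'}\in I$ for every $s',$ and Proposition \ref{A}(4)
gives $I=A.$

Each $b\in X$ has $(b,b)=1,$ so its image in $A/A^\perp$ is a nonzero idempotent.
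Hence $A/A^\perp$ is simple. The eigenspaces of $b$ map onto those of its image,
which is therefore a primitive axis of type $(\ga,\gb).$ The images of distinct
sets $X_s$ annihilate each other, and in particular are disjoint. If
$b,b'\in X_s$ lie in different layers, then $(b,bb')=(b,b')=\frac\gb2,$ so
$bb'\notin A^\perp.$ Thus the image of each $X_s$ is connected.
\end{proof}

The last result uses the Norton--Sakuma theorem, in the following form (see
\cite{IPSS,HRS1,FMS} and \cite[Theorem 5.1]{MS}). If $e,e'$ are distinct
primitive axes of type $(\frac14,\frac1{32})$ in a real algebra, and $ee'\ne0,$
then
\begin{equation}\label{NS}
\varphi_e(e')=\varphi_{e'}(e)\in
\big\{\tfrac18,\tfrac{13}{256},\tfrac1{32},\tfrac3{128},\tfrac5{256},
\tfrac1{64}\big\}.
\end{equation}

\begin{prop}\label{real}
Let $F=\rr,$ $(\ga,\gb)=(\frac14,\frac1{32})$ and $t\ne0.$
\begin{enumerate}
\item
The form on $A(t)$ is positive definite, and $A(t)$ is simple of dimension
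$37n+1.$
\item
Norton's inequality fails in $A(t).$
\item
Let $X^*$ be the set of all primitive axes of type $(\frac14,\frac1{32})$ in
$A(t).$ If $|t|$ is small enough, then $X_1,\dots,X_n$ lie in distinct components
of $\Delta(X^*).$
\end{enumerate}
\end{prop}
\begin{proof}
(1) Combine Lemma \ref{form}(2) with Theorem \ref{simple}.
\medskip

\noindent
(2) By Lemma \ref{D}(3) and polarization, there is $x\in Q$ with $(Dx,x)\ne0.$
Put $y:=\omega+\kappa m_1,$ with $\kappa\in\rr.$ By \eqref{gl},
\[
(x_1^2,y^2)-(x_1y,x_1y)=2\kappa t\,(Dx,x)
+\kappa^2\big((x^2,p)-(x_1m_1,x_1m_1)\big).
\]
This is negative for small $\kappa$ of the appropriate sign.
\medskip

\noindent
(3) By \eqref{NS} and Lemma \ref{ideal}(2), adjacent vertices $e,e'$ of
$\Delta(X^*)$ satisfy $(e,e)=(e',e')$ and $(e,e')\ge\frac1{64}(e,e).$ So a
component which meets $X$ consists of vectors of norm $1.$

Put $V_0:=\rr\omega$ and $\eta:=\frac1{200}.$ We claim that, for small $|t|,$
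every $e\in X^*$ of norm $1$ is at distance less than $\eta$ from one of
$V_0,\dots,V_n.$ Otherwise there are $t_j\to0$ and primitive axes $e_j\in A(t_j)$
of norm $1,$ each at distance at least $\eta$ from all these spaces. There are
only finitely many possibilities for the characteristic polynomial of $L_{e_j},$
and each has $1$ as a simple root. Passing to a subsequence, we may assume that
this polynomial is constant and that $e_j$ converges to some $e.$ Then $e$ is an
idempotent of $A(0),$ and $1$ is a simple eigenvalue of $L_e.$ But $A(0)$ is the
direct product of the algebras $V_0,\dots,V_n,$ so $L_e$ fixes the component of
$e$ in each $V_s.$ Hence $e$ lies in a single $V_s,$ a contradiction. This proves
the claim.

The spaces $V_s$ are mutually orthogonal. So if vectors $e,e'$ of norm $1$ are
within $\eta$ of $V_s$ and $V_{s'}$ respectively, with $s\ne s',$ then
$|(e,e')|\le2\eta<\frac1{64}.$ Therefore the index $s$ supplied by the claim is
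unique, and is the same for adjacent axes. As $X_s\subseteq V_s,$ part (3)
follows.
\end{proof}

\begin{proof}[Proof of the Main Theorem.]
Part (1) is a special case of Theorem \ref{norton}. For part (2), take
$A(1)/A(1)^\perp$ with the induced form, and apply Theorem \ref{simple}.
For part (3), take $A(t)$ with $t\ne0$ small, and apply Proposition \ref{real}.
\end{proof}

\end{document}
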